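# A short proof of the law of the iterated logarithm for a random Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the law of the iterated logarithm of Aymone, Frómeta and Misturini for $\sum \pm n^{-\sigma}$ as $\sigma\to\frac12^+$. The upper bound follows from partial summation and Doob's inequality. The lower bound is a single second moment computation. The proof needs no splitting of the series, no chaining and no Gaussian approximation. After one truncation, it also covers i.i.d. coefficients of finite variance.

## 1. Introduction

Let $X_1,X_2,\dots$ be independent with $\mathbb P(X_n=1)=\mathbb P(X_n=-1)=\frac12$. Put
$$
F(\sigma)=\sum_{n\ge1}\frac{X_n}{n^{\sigma}}\quad(\sigma>\tfrac12),\qquad \varphi(v)=\sqrt{2v\log\log v}\quad (v>e).
$$

**Theorem 1** (Aymone, Frómeta and Misturini [1]). *Almost surely,*
$$
\limsup_{\sigma\to1/2^+}\frac{F(\sigma)}{\varphi\big(\mathbb E F(\sigma)^2\big)}=1 .
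$$

### Previous work

The lower bound in [1] follows the treatment of random geometric series by Bovier and Picco. The series is cut into three ranges, and the outer two are shown to be negligible. A lower bound for a tail probability is proved by a change of measure and a central limit theorem under the new measure. The second Borel–Cantelli lemma is then applied to the independent middle ranges. The upper bound is proved along a subsequence and extended by dyadic chaining.

Several later results contain Theorem 1.

- Buraczewski, Dong, Iksanov and Marynych [3] allow centred i.i.d. coefficients of finite variance and weights $(\log n)^\alpha$ with $\alpha>-\frac12$. Their proof also splits the series, and it uses the classical law of the iterated logarithm and a truncation depending on $\sigma$.
- Iksanov and Kostohryz [8] allow more general weights.
- Zhang [9] proves a strong invariance principle and recovers from it a functional law of the iterated logarithm of Gao and Xia. This route uses strong approximation theorems, followed by an iterated logarithm law for the approximating Gaussian process.

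The boundary case $\alpha=-\frac12$ is treated in [7], and the series over primes in [5].

### What is new

The contribution is the proof of Theorem 1 in Section 2. Its main point is that the lower bound follows directly from the Laplace transform of the whole series and a one-line covariance bound. This removes the three ranges, the tail estimate, the central limit theorem and the second Borel–Cantelli lemma. For the upper bound, a maximal inequality in $\sigma$ gives the sharp constant at once, so no increments need to be estimated.

Apart from elementary inequalities and Fatou's lemma, we use three textbook facts:

1. A series of independent centred variables with summable variances converges almost surely and in $L^2$.
2. A nonnegative submartingale $(M_N)$ satisfies Doob's inequality $\mathbb P(\sup_N M_N>a)\le a^{-1}\sup_N\mathbb E M_N$ for $a>0$.
3. If $\sum\mathbb P(A_k)<\infty$, then almost surely only finitely many $A_k$ occur (Borel–Cantelli).

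The ingredients have precedents. Zhang [9, Lemmas 3.2 and 3.3] combines partial summation with maximal inequalities to control error terms; we apply the same device to the series itself. Looking for a large value among many weakly correlated samples is the strategy of Harper [6] and of Buraczewski and Iksanov [4] for random multiplicative functions. In particular, [4, Lemma 4.4] treats maxima of weakly correlated Rademacher sums. Truncated second moments of exponential weights are standard for the random energy model and for multiplicative chaos; see, for example, [2]. We use no result from these papers.

## 2. Proof of Theorem 1

Almost surely the series converges at every rational $\sigma>\frac12$, and hence, by partial summation, at every $\sigma>\frac12$. Its variance $\mathbb EF(\sigma)^2=\zeta(2\sigma)$ is a decreasing bijection from $(\frac12,\infty)$ onto $(1,\infty)$. We take the variance as the parameter and write
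$$
G(v)=F(\sigma)\qquad\text{when } v=\zeta(2\sigma).
$$
We must show that $\limsup_{v\to\infty}G(v)/\varphi(v)=1$ almost surely.

If $Z=\sum a_nX_n$ with $\sum a_n^2<\infty$, then
$$
\exp\Big(\tfrac12\mathbb EZ^2-\tfrac18\sum a_n^4\Big)\le \mathbb Ee^{Z}\le\exp\Big(\tfrac12\mathbb EZ^2\Big).\tag{1}
$$
For finite sums this holds because $\mathbb Ee^Z=\prod\cosh a_n$ and $e^{x^2/2-x^4/8}\le1+x^2/2\le\cosh x\le e^{x^2/2}$. The upper bound passes to infinite sums by Fatou's lemma. The lower bound does too, since the independent tail $T$ of the series contributes a factor $\mathbb Ee^{T}\ge e^{\mathbb ET}=1$.

### The upper bound

Fix $\sigma>\frac12$, and let $v=\zeta(2\sigma)$ and $S_N=\sum_{n\le N}X_nn^{-\sigma}$. The sequence $(S_N)$ is almost surely bounded, so for every $\delta>0$ partial summation gives
$$
F(\sigma+\delta)=\sum_{N\ge1}\big(N^{-\delta}-(N+1)^{-\delta}\big)S_N\le\sup_NS_N,
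$$
because the weights are positive and sum to $1$. Also $F(\sigma)\le\sup_N S_N$. For $x>0$, apply Doob's inequality to the submartingale $e^{tS_N}$ with $t=x/v$. By (1),
$$
\mathbb P\Big(\sup_{1<w\le v}G(w)>x\Big)\le\mathbb P\Big(\sup_NS_N>x\Big)\le e^{-tx+t^2v/2}=e^{-x^2/(2v)}.\tag{2}
$$

Fix $q>1$, and take $v=q^k$ and $x=q\varphi(q^k)$ for large integers $k$. The right side of (2) equals $(k\log q)^{-q^2}$, which is summable. Every large $w$ satisfies $w\le q^k<qw$ for some $k$. So by the Borel–Cantelli lemma, almost surely, for all large $w$,
$$
G(w)\le q\,\varphi(qw)=(q^{3/2}+o(1))\,\varphi(w).
$$
Letting $q\downarrow1$ along a sequence gives $\limsup G/\varphi\le1$ almost surely.

### The lower bound

Let $m$ be a large integer and put
$$
Z_j=\frac{G(m^j)}{\sqrt{m^j}}\qquad(1\le j\le m).
$$
The squares of the coefficients of $Z_j$ sum to $1$, and each is at most $1/m$. Hence the fourth powers sum to at most $1/m$.

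Comparison with an integral gives $\frac1{x-1}\le\zeta(x)\le1+\frac1{x-1}$ for $x>1$. So for $\sigma,\tau>\frac12$,
$$
\mathbb EF(\sigma)F(\tau)=\zeta(\sigma+\tau)\le1+\frac2{2\sigma-1}\le3\zeta(2\sigma).\tag{3}
$$
Thus $\mathbb EZ_iZ_j\le3m^{i}/m^{(i+j)/2}\le3/\sqrt m$ for $i<j$.

Set $u=\sqrt{2\log m}$, $h=\sqrt u$ and $\lambda=u-h$, and define
$$
L_j=e^{\lambda Z_j-\lambda^2/2},\qquad Y_j=L_j\mathbf 1_{\{|Z_j-\lambda|\le h\}},\qquad W_m=\frac1m\sum_{j=1}^mY_j .
$$
If $W_m>0$, then some $Z_j$ is at least $\lambda-h=u-2\sqrt u$. We show that $\mathbb P(W_m>0)\to1$ as $m\to\infty$.

*First moment.* By (1), $e^{-\lambda^4/(8m)}\le\mathbb EL_j\le1$. Again by (1), for either choice of sign,
$$
\mathbb E\big[L_j\mathbf 1_{\{\pm(Z_j-\lambda)>h\}}\big]\le\mathbb E\big[L_je^{\pm h(Z_j-\lambda)-h^2}\big]\le e^{(\lambda\pm h)^2/2-\lambda^2/2\mp h\lambda-h^2}=e^{-h^2/2}.
$$
Therefore
$$
\mathbb EW_m\ge e^{-\lambda^4/(8m)}-2e^{-h^2/2}=1-o(1).
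$$

*Second moment.* We have $Y_j\le e^{\lambda u-\lambda^2/2}=e^{(u^2-h^2)/2}=me^{-h^2/2}$ and $\mathbb EY_j\le1$. Hence $\mathbb EY_j^2\le me^{-h^2/2}$. For $i\ne j$, applying (1) to $\lambda(Z_i+Z_j)$ gives
$$
\mathbb EY_iY_j\le\mathbb EL_iL_j\le e^{\lambda^2\mathbb EZ_iZ_j}\le e^{3\lambda^2/\sqrt m}.
$$
Therefore
$$
\mathbb EW_m^2\le e^{-h^2/2}+e^{3\lambda^2/\sqrt m}=1+o(1).
$$

*Conclusion.* By the Cauchy–Schwarz inequality,
$$
\mathbb P(W_m>0)\ge\frac{(\mathbb EW_m)^2}{\mathbb EW_m^2}\ge1-o(1).
$$
So $\bigcup_{m\ge M}\{W_m>0\}$ has probability $1$ for every $M$. That is, almost surely $W_m>0$ for infinitely many $m$. For each such large $m$, some $v=m^j\in[m,m^m]$ satisfies
$$
\frac{G(v)}{\varphi(v)}=\frac{Z_j}{\sqrt{2\log\log v}}\ge\frac{u-2\sqrt u}{\sqrt{2\log(m\log m)}}.
$$
The right side tends to $1$. Hence $\limsup G/\varphi\ge1$ almost surely, and Theorem 1 is proved. $\blacksquare$

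## 3. Complement: coefficients of finite variance

This section is not needed for Theorem 1. It shows that the shortness of the proof does not depend on the coefficients being signs.

**Theorem 2.** *Let $\eta_1,\eta_2,\dots$ be i.i.d. with mean $0$ and variance $1$, and let $(b_n)$ be a bounded real sequence. Suppose that $U(s)=\sum b_n^2n^{-1-2s}$ satisfies $U(s)\to\infty$ and $U(s/2)=O(U(s))$ as $s\to0^+$. Then almost surely*
$$
\limsup_{s\to0^+}\frac1{\varphi(U(s))}\sum_{n\ge1}\frac{b_n\eta_n}{n^{1/2+s}}=1 .
$$

The choice $b_n=1$ gives the upper limit in [3, Theorem 3.1] for $\alpha=0$. If $b_n=(\log n)^{-1/2}$ for $n\ge2$, or if $b_n$ is the indicator of the primes, then $U(s)\sim\log(1/s)$. These choices give the upper limits in the laws of [7] and [5].

*Proof.* We use the standard truncation at $\sqrt n$, as in [9, Lemma 3.3]. Put
$$
\eta_n'=\eta_n\mathbf 1_{\{|\eta_n|\le\sqrt n\}},\qquad \xi_n=\frac{b_n(\eta_n'-\mathbb E\eta_n')}{\sqrt n},\qquad D(s)=\sum_{n\ge1}\xi_nn^{-s}.
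$$
The $\xi_n$ are independent, centred and uniformly bounded. We have $\sum\mathbb P(\eta_n\ne\eta_n')\le\mathbb E\eta_1^2=1$. Since $\mathbb E\eta_1=0$, we also have
$$
\sum_n\frac{|\mathbb E\eta_n'|}{\sqrt n}\le\mathbb E\Big[|\eta_1|\sum_{n<\eta_1^2}n^{-1/2}\Big]\le2\,\mathbb E\eta_1^2=2.
$$
So almost surely the series in the theorem differs from $D(s)$ by a quantity bounded uniformly in $s>0$.

Let $V(s)=\mathbb ED(s)^2$. Since $\operatorname{Var}\eta_n'\to1$ and $U(s)\to\infty$, we have $V(s)\sim U(s)$ as $s\to0^+$. The function $V$ is continuous and strictly decreasing, so $G(V(s))=D(s)$ defines $G(v)$ for all large $v$. It remains to show that $\limsup G/\varphi=1$ almost surely.

We repeat Section 2 with $S_N=\sum_{n\le N}\xi_nn^{-s}$. Only (1) and (3) need replacing. In place of (3), for small $s$ and any $s'>0$,
$$
\mathbb ED(s)D(s')=V\big((s+s')/2\big)\le V(s/2)=O(V(s)).
$$
Thus $\mathbb EZ_iZ_j=O(m^{-1/2})$ for $i\ne j$.

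In place of (1), let $Z=\sum a_n\xi_n$ converge in $L^2$, with $a=\sup|a_n|\le1$. Taylor's formula gives $\log\mathbb Ee^{a_n\xi_n}=(\frac12+O(a))\,a_n^2\,\mathbb E\xi_n^2$, with a constant depending only on $\sup|b_n|$. Summing, and passing to the limit as in (1), we get
$$
\mathbb Ee^Z=\exp\Big(\tfrac12\mathbb EZ^2+O\big(a\,\mathbb EZ^2\big)\Big).\tag{4}
$$
The error term tends to $0$ wherever (1) was used.

- In the upper bound, $Z=tS_N$ with $t=q\varphi(v)/v\to0$. Here $a\le t$ and $a\,\mathbb EZ^2\le t^3v\to0$ as $v\to\infty$, uniformly in $N$.
- In the lower bound, $Z$ is $\lambda Z_j$, $(\lambda\pm h)Z_j$ or $\lambda(Z_i+Z_j)$. Here $a\le2u/\sqrt m$ and $a\,\mathbb EZ^2\le8u^3/\sqrt m\to0$, uniformly in $i$ and $j$.

Each estimate drawn from (1) therefore changes by a factor $1+o(1)$. The probabilities in the upper bound remain summable, and we still have $\mathbb EW_m\ge1-o(1)$ and $\mathbb EW_m^2\le1+o(1)$. Both conclusions follow as before. $\blacksquare$
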